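\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Fermat curves and linear independence for values\\ of hypergeometric functions with varying parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawashima proved that $1$ and the values ${}_2F_1(\frac{1+l}{u},1,\frac{u+l}{u}\,|\,\alpha^{-u})$, $0\le l\le u-2$, are linearly independent over $\Q$ when the integer $\alpha$ is large in terms of $u$. We remove the size condition. For every rational $\alpha$ of complex or $p$-adic absolute value greater than $1$, the values with $l\ge1$, together with $1$, are even linearly independent over $\Qb$. For complex algebraic $\alpha$, this statement fails on a dense set if $u=4$ or $6$, has finitely many exceptions for every other $u$, and has no exception if $u$ is large and prime to $6$.
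\end{abstract}

\section{Introduction}
This article determines all linear relations with algebraic coefficients between $1$ and the values at $x=\alpha^{-u}$, for rational $\alpha$, of the Gauss hypergeometric functions
$$F_l(x)={}_2F_1\left(\frac{1+l}{u},1,\frac{u+l}{u}\,\Big|\,x\right)=\sum_{k=0}^\infty\frac{(\frac{1+l}{u})_k}{(\frac{u+l}{u})_k}\,x^k\qquad(0\le l\le u-2).$$
The function $F_0(x)=(1-x)^{-1/u}$ is algebraic, and this accounts for the only relation.

These values have been studied by Pad\'e approximation. Using a generalized Rodrigues formula, Kawashima \cite[Theorem 1.1]{K1} proved that $1,F_0(\alpha^{-u}),\ldots,F_{u-2}(\alpha^{-u})$ are linearly independent over $\Q$ for the integers $\alpha$ such that
\begin{equation}\label{old}
\log|\alpha|>\log2+\Big(2-\frac1u\Big)\Big(\log u+\sum_{p\mid u}\frac{\log p}{p-1}\Big)+\frac{u-1}{\varphi(u)}.
\end{equation}
For $u=12$, for instance, the threshold is about $e^{10.59}$. His Theorem 7.1 is a quantitative version at any place of a number field. The criterion was later extended to Lauricella series \cite{K2}, and David, Hirata-Kohno and Kawashima \cite{DHK} treat hypergeometric $G$-functions at several points. In all these results the point has to be close to the centre of expansion, and the coefficients lie in a fixed number field.

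The $F_l$ are, up to algebraic factors, incomplete beta functions, that is, abelian integrals on the Fermat curve. W\"ustholz's analytic subgroup theorem \cite{Wu} translates linear relations between such integrals into relations on the Jacobian. Wolfart and W\"ustholz \cite{WW} used it to find all linear relations between complete beta values, and Huber and W\"ustholz \cite{HW} give the general theory. For incomplete integrals this leaves an arithmetic problem: one must prove that certain explicit points on isogenous factors of the Jacobian are independent. We solve that problem for all $u$ and all rational $\alpha$.

\begin{theorem}\label{main}
Let $u\ge3$, let $v$ be a place of $\Q$, and let $\alpha\in\Q$ satisfy $|\alpha|_v>1$. Then the elements
\begin{equation}\label{numbers}
1,\ F_1(\alpha^{-u}),\ \ldots,\ F_{u-2}(\alpha^{-u})
\end{equation}
of $\Q_v$ are linearly independent over $\Qb$.
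\end{theorem}

In particular, condition \eqref{old} can be dropped.

\begin{corollary}\label{cor}
For all integers $u\ge2$ and $|\alpha|\ge2$, the real numbers $1,F_0(\alpha^{-u}),\ldots,F_{u-2}(\alpha^{-u})$ are linearly independent over $\Q$. If $u\ge3$, the same holds for every rational $\alpha$ with $|\alpha|>1$.
\end{corollary}

It is natural to ask whether Theorem \ref{main} holds for every algebraic $\alpha$. The answer depends on $u$. Let $\mathcal E_u$ be the set of algebraic $\alpha\in\C$ with $|\alpha|>1$ for which the numbers \eqref{numbers} are linearly dependent over $\Qb$.

\begin{theorem}\label{alg}
Let $u\ge3$.

$(i)$ If $u\in\{4,6\}$, then $\mathcal E_u$ is dense in $\{|\alpha|>1\}$.

$(ii)$ If $u\notin\{4,6\}$, then $\mathcal E_u$ is finite.

$(iii)$ There is an absolute constant $u_0$ such that $\mathcal E_u$ is empty whenever $u\ge u_0$ and $\gcd(u,6)=1$. For every $u\ge u_0$ and every algebraic $\alpha$ with $|\alpha|>1$, a $\Qb$-linear relation between the numbers \eqref{numbers} can involve only the $F_l$ with $l$ in a set of at most ten indices, which depends only on $u$.
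\end{theorem}

We do not compute $u_0$, and we do not determine the finite sets $\mathcal E_u$ in the remaining cases. Unlike \cite{K1}, we give no linear independence measure.

Section 2 expresses the $F_l$ as abelian integrals and applies the analytic subgroup theorem. In Section 3 we show that Jacobi sums separate the indices $l$, except for the pairs $\{l,u-1-l\}$ with $u$ odd. This rests on the classification of Hodge classes on Fermat surfaces. Section 4 excludes the remaining relations by $p$-adic integration, in the manner of Chabauty and Coleman \cite{Col}, and proves Theorem \ref{main}. Section 5 contains estimates for N\'eron--Tate heights. Theorem \ref{alg} is proved in Section 6. Its part $(ii)$ is a short deduction from a theorem of Habegger and Pila \cite{HP}, and part $(iii)$ is a comparison of heights in the spirit of Dem'janenko and Manin.

\section{Abelian integrals on the Fermat curve}\label{sec2}
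From now on $u\ge3$. We regard $\Qb$ as a subfield of $\C$ and fix embeddings $\Qb\subset\C_p$. Put $\zeta=e^{2\pi i/u}$, $E=\Q(\zeta)$ and $U=(\Z/u\Z)^\times$. For $h\in U$, let $\sigma_h$ be the automorphism $\zeta\mapsto\zeta^h$ of $E$. An \emph{index} is an integer $l$ with $1\le l\le u-2$, and we write $l'=u-1-l$. We denote the fractional part by $\langle\cdot\rangle$ and the distance to $\Z$ by $\|\cdot\|$.

Let $C$ be the projective curve $X^u+Y^u=1$, let $J$ be its Jacobian, and put $O=(0,1)$. The \emph{cusps} are the points with $XY=0$ and the points at infinity. The tangent at a cusp meets $C$ nowhere else, so the difference of two cusps is torsion in $J$.

We recall the action of $\Gamma=\mu_u\times\mu_u$ on cohomology (see \cite[Appendix]{GR}). The space $H^1(C,\C)=H^1(J,\C)$ is the direct sum of lines $H_{r,s}$, where $r,s,r+s$ are nonzero in $\Z/u\Z$, on which $(\xi_1,\xi_2)$ acts by $\xi_1^r\xi_2^s$. The lines of type $(1,0)$ are those with $\langle r/u\rangle+\langle s/u\rangle<1$. They are spanned by the forms
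$$\omega_{r,s}=X^{r-1}Y^{s-u}\,dX=-X^{r-u}Y^{s-1}\,dY\qquad(r,s\ge1,\ r+s<u).$$
The other lines are of type $(0,1)$. An automorphism of $\C$ extending $\sigma_h$, acting on the coefficients of $H^1(C,\Q)\otimes\C$, maps $H_{r,s}$ onto $H_{hr,hs}$. The space
$$V=\bigoplus_{l=1}^{u-2}H_{l,1}$$
is an eigenspace of the subgroup $G=\{1\}\times\mu_u$.

Fix $\eta$ with $\eta^u=-1$, taking $\eta=-1$ if $u$ is odd. The automorphism $\tau(X,Y)=(1/X,\eta Y/X)$ of $C$ commutes with $G$, permutes the cusps, and satisfies
\begin{equation}\label{tau}
\tau^*\omega_{r,s}=\eta^s\,\omega_{u-r-s,s}.
\end{equation}
For an abelian subvariety $A\subset J$, put $W(A)=\ker(H^1(J,\C)\to H^1(A,\C))$. This is the complexification of a rational Hodge substructure.

Let $P_\beta=(\beta,(1-\beta^u)^{1/u})$, the root being given by the binomial series. Integrating along this branch, we get
\begin{equation}\label{series}
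\int_O^{P_\beta}\omega_{r,s}=\beta^r\sum_{k=0}^\infty\binom{s/u-1}{k}\frac{(-\beta^u)^k}{uk+r},
\end{equation}
and Euler's transformation gives
\begin{equation}\label{euler}
\int_O^{P_\beta}\omega_{l,1}=\frac{\beta^l}{l}\,(1-\beta^u)^{1/u}F_l(\beta^u).
\end{equation}

\begin{lemma}\label{nonzero}
Let $l$ be an index. Let $\beta\in\C$ with $|\beta|<1$, or let $\beta\in p\Z_p$. Then the series in \eqref{euler} converge, and $F_l(\beta^u)\ne0$.
\end{lemma}
\begin{proof}
The Taylor coefficients $c_k$ of $F_l$ are positive and decreasing, with $c_0=1$. Hence $(1-x)F_l(x)=1-\sum_{k\ge1}(c_{k-1}-c_k)x^k$ has no complex zero with $|x|<1$.

In the $p$-adic case put $e=v_p(u)$. For $k\ge1$, the $k$th binomial coefficients involved have valuation at least $-ek-(k-1)$. Since $u>e+1$, the series converge. It remains to show that the first term of \eqref{series} dominates, and for this it suffices that
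$$\nu_k:=uk+v_p\left(\binom{1/u-1}{k}\frac{l}{uk+l}\right)>0\qquad(k\ge1).$$
If $p\nmid u$, this holds because the binomial coefficient is $p$-integral and $uk+l<2^{uk}$. If $u=p^e$, it holds because $v_p(uk+l)=v_p(l)$. Otherwise $u\ge6$, $e\le\log_2u-1$ and $v_p(uk+l)\le\log_2u+k$, so that
$$\nu_k\ge k(u-1-\log_2u)+1-\log_2u\ge u-2\log_2u>0.\qedhere$$
\end{proof}

The $p$-adic integral of a holomorphic form from $Q_1$ to $Q_2$ is, by definition, its value on the $p$-adic logarithm of $[Q_2-Q_1]\in J(\C_p)$. The following standard fact shows that it can be computed from series such as \eqref{series}, also when $p\mid u$.

\begin{lemma}\label{disc}
On a closed disc over $\C_p$ mapping analytically to $C$, the $p$-adic integrals of holomorphic forms are given by termwise integration.
\end{lemma}
\begin{proof}
As $J$ has complex multiplication, it has good reduction over $\C_p$ \cite{ST}. The map from the disc to $J$ extends to a formal model of the disc. The special fibre of this model is connected with rational components, so it maps to a point. After a translation, the disc therefore maps into the kernel of reduction, where the logarithm is given by convergent power series.
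\end{proof}

We use the analytic subgroup theorem in the following form. The complex case is due to W\"ustholz \cite{Wu}; for the $p$-adic case see \cite[Theorem 1]{Mat} and \cite{FP}.

\begin{theorem}\label{AST}
Let $B$ be a commutative algebraic group over $\Qb$, let $\mathfrak v\subset\operatorname{Lie}B$ be a $\Qb$-subspace, and let $w$ be a complex or $p$-adic logarithm of a point $\gamma\in B(\Qb)$. Suppose that $w$ lies in the scalar extension of $\mathfrak v$. Then $\gamma$ lies in an algebraic subgroup $B'$ over $\Qb$ such that $\operatorname{Lie}B'\subset\mathfrak v$ and $w$ lies in the scalar extension of $\operatorname{Lie}B'$.
\end{theorem}

\begin{proposition}\label{subvar}
Let $\beta\ne0$ be algebraic and as in Lemma $\ref{nonzero}$. Suppose that $\lambda+\sum_{l=1}^{u-2}\lambda_lF_l(\beta^u)=0$ with algebraic coefficients. Then $\lambda=0$, and there is a $G$-stable abelian subvariety $A\subset J$, containing a nonzero multiple of $[P_\beta-O]$, such that
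$$\omega:=\sum_{l}l\beta^{-l}\lambda_l\,\omega_{l,1}\in W(A).$$
In the complex case we may also assume that $\int_O^{P_\beta}\omega'=0$ for all holomorphic $\omega'\in W(A)$.
\end{proposition}
\begin{proof}
By \eqref{euler}, the relation reads $\lambda\,Y(P_\beta)+\int_O^{P_\beta}\omega=0$. Apply Theorem \ref{AST} to the point $(1,[P_\beta-O])$ of $\mathbb G_a\times J$ and its logarithm $(1,\int_O^{P_\beta})$. Connected subgroups of $\mathbb G_a\times J$ are products, so the identity component of $B'$ has the form $\mathbb G_a\times A_0$. Hence $\lambda=0$ and $\omega$ vanishes on $A_0$. Since $\omega$ is an eigenvector of $G$, it vanishes on $A=\sum_{g\in G}gA_0$. The last assertion holds because $\int_O^{P_\beta}$ lies in the Lie algebra of $A$.
\end{proof}

\section{Separation of the indices by Jacobi sums}
The CM type of an index $l$ is
$$\Phi_l=\{h\in U:\ \langle hl/u\rangle+\langle h/u\rangle<1\}.$$
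The sum $\langle hl/u\rangle+\langle hl'/u\rangle+\langle h/u\rangle$ equals $1$ for $h\in\Phi_l$ and $2$ otherwise. Thus $\Phi_{l'}=\Phi_l$. Moreover, if $\Phi_l=\Phi_m$, then the quadruple $(l,l',-m,-m')$ satisfies the hypotheses on the $a_i$ in the next theorem.

\begin{theorem}[\cite{Sh,MN,Ao}]\label{aoki}
Let $a_0,\ldots,a_3$ be nonzero elements generating $\Z/u\Z$, with $\sum_i\langle ha_i/u\rangle=2$ for all $h\in U$. Assume that $u$ does not belong to
$$\mathcal X=\{12,14,15,18,20,21,24,28,30,36,40,42,48,60,66,72,78,84,90,120,156,180\}.$$
Then, up to order, $(a_0,\ldots,a_3)$ is of the form $(i,-i,k,-k)$, or of one of the following forms with $\gcd(i,d)=1$:

$(a)$ $u=2d$ and $(i,\,i+d,\,-2i,\,d)$;

$(b)$ $u=2d$ and $(i,\,i+d,\,2i+d,\,-4i)$;

$(c)$ $u=3d$ and $(i,\,i+d,\,i+2d,\,-3i)$.
\end{theorem}

See also \cite[\S1.2 and Appendix]{Te}. For $\gcd(u,6)=1$, the consequence for CM types goes back to Koblitz and Rohrlich \cite{KR}. As $l+l'=-1$ in $\Z/u\Z$, our quadruple has the form $(i,-i,k,-k)$ only if $m\in\{l,l'\}$. We call $l$ \emph{special} if $\Phi_l=\Phi_m$ for some index $m\notin\{l,l'\}$.

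\begin{lemma}\label{special}
If $u>180$, there are at most ten special indices, and there are none if $\gcd(u,6)=1$.
\end{lemma}
\begin{proof}
If $l$ is special, then $\{l,l'\}$ is a pair with sum $-1$ inside a quadruple of type $(a)$, $(b)$ or $(c)$. We may shift $i$ by multiples of $d$. In types $(a)$ and $(b)$, the pair is then one of
$$\{1,-2\},\quad\{d,d-1\},\quad\{i,i+d\},\quad\{i,2i+d\},\quad\{i,-4i\},$$
and in each case the condition on the sum leaves at most one pair. In type $(c)$ it is $\{i,i+d\}$ or $\{i,-3i\}$. The condition on the sum then forces $u$ to be odd, and again determines the pair.
\end{proof}

For characters of $\mathbb F_q^\times$, let $g(\chi)$ be the Gauss sum and $j(\chi_1,\chi_2)=\sum_t\chi_1(t)\chi_2(1-t)$ the Jacobi sum. The quotients of Jacobi sums considered below describe the Galois action on the N\'eron--Severi group of a Fermat surface. In that setting, the evaluation in types $(a)$--$(c)$ and the use of a single prime as a witness appear in \cite{GS,Ju}.

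\begin{proposition}\label{jacobi}
Let $l<m$ be indices. Suppose that $j(\chi^l,\chi)=j(\chi^m,\chi)$ for every residue field $\mathbb F_q$ of $E$ with $\gcd(q,u)=1$ and every character $\chi$ of order $u$. Then $u$ is odd and $m=l'$.
\end{proposition}
\begin{proof}
The substitution $t\mapsto1/t$ gives $j(\chi^{l'},\chi)=\chi(-1)j(\chi^l,\chi)$. If $u$ is even, then $\chi(-1)=-1$ for primes $q\equiv u+1\pmod{2u}$. So it suffices to show that $m\ne l'$ is impossible. Assume $m\ne l'$.

Write $q=fu+1$, let $p$ be the characteristic, and choose $\chi$ reducing to $t\mapsto t^{-f}$. For $0<r,s<u$, we have in $\mathbb F_q$ the classical identity
\begin{equation}\label{cong}
j(\chi^r,\chi^s)=\sum_tt^{q-1-fr}(1-t)^{q-1-fs}=-\binom{f(r+s)}{fs}.
\end{equation}
For $q=p$ this vanishes exactly when $r+s>u$. Applying the hypothesis to all $\chi^h$ with $h\in U$, we obtain $\Phi_l=\Phi_m$.

Suppose first that $u\notin\mathcal X$. Then $(l,l',-m,-m')$ has type $(a)$, $(b)$ or $(c)$. Since $j(\chi^l,\chi)=\pm g(\chi^l)g(\chi^{l'})g(\chi)/q$, the hypothesis gives
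$$g(\chi^l)g(\chi^{l'})g(\chi^{-m})g(\chi^{-m'})=\pm q^2.$$
By the Hasse--Davenport product formula, the left side is $\pm q^2$ times $\chi(2)^{-2i}$, $\chi(2)^{-6i}$ or $\chi(3)^{-3i}$, respectively. By Chebotarev's theorem, the real number $2^{12i/u}$ (in types $(a)$, $(b)$) or $3^{6i/u}$ (in type $(c)$) lies in $E$. A real radical in an abelian field has rational square. As $\gcd(i,d)=1$, it follows that $u\mid24$.

We are left with $u\in\mathcal X\cup\{4,6,8\}$. Put $e=m-l$ and $n=l+m-(u-1)$. These integers are nonzero, and
\begin{equation}\label{en}
2l-(u-1)=n-e,\qquad2m-(u-1)=n+e,\qquad|e|+|n|\le u-3.
\end{equation}
By \eqref{cong}, $\binom{f(l+1)}{f}\equiv\binom{f(m+1)}{f}\pmod p$. For $f=1$ this says $p\mid e$, and for $f=2$ it says $p\mid en$. Both are impossible if $q=p$. One of $u+1$ and $2u+1$ is prime for every remaining $u$ except $24$ and $84$.

Let $u=24$. The fields $\mathbb F_{25}$ and $\mathbb F_{49}$ give $5\mid e$ and $7\mid n$. By \eqref{en}, $(e,|n|)$ is $(5,14)$ or $(10,7)$, so $\Phi_2=\Phi_7$ or $\Phi_3=\Phi_{10}$. But $11$ lies in $\Phi_7\setminus\Phi_2$ and in $\Phi_3\setminus\Phi_{10}$.

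Let $u=84$. The field $\mathbb F_{169}$ gives $13\mid en$. For $q=337$ we have $f=4$, and
$$384\binom{4l+4}{4}=\big((8l+5)^2-5\big)^2-16.$$
Modulo $337$ we have $8l+5\equiv4(n-e)$, $8m+5\equiv4(n+e)$ and $en\not\equiv0$. Hence $32(e^2+n^2)\equiv10$, that is, $e^2+n^2\equiv232$. The possibilities modulo $337$ are as follows.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
k&1&2&3&4&5&6\\ \hline
232-(13k)^2&63&230&59&224&51&214\\ \hline
\text{square roots}&\pm20&\pm60&\text{none}&\pm93&\text{none}&\pm35\\ \hline
\end{array}
$$
Since $|e|+|n|\le81$, we get $\{|e|,|n|\}=\{13,20\}$, and so $\Phi_{25}=\Phi_{38}$. But $11\in\Phi_{25}\setminus\Phi_{38}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The arithmetic input is the following statement, which does not refer to a place.

\begin{proposition}\label{key}
Let $P\in C(\Qb)$ with $\beta=X(P)\in\Q\setminus\{0,\pm1\}$. Let $A\subset J$ be a $G$-stable abelian subvariety containing a nonzero multiple of $[P-O]$. Then $W(A)\cap V=0$.
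\end{proposition}
\begin{proof}
We may take the smallest such $A$. Differences of cusps are torsion, and $G$ permutes transitively the points above $\beta$. Hence $A$ depends only on $\beta$, and is therefore defined over $\Q$. Applying $\tau$ if necessary, we may assume $|\beta|>1$. Put $W=W(A)$. By functoriality of the logarithm, for every prime $p$, every cusp $c$ and every $P$ above $\beta$, the $p$-adic integrals satisfy
\begin{equation}\label{vanish}
\int_c^P\omega=0\quad\text{for all holomorphic }\omega\in W\text{ defined over }\Qb.
\end{equation}

\emph{Step 1: single forms.} Take a prime $p$ dividing the numerator of $\beta$. By \eqref{euler} and Lemmas \ref{nonzero} and \ref{disc}, the $p$-adic integral $\int_O^{P_\beta}\omega_{l,1}$ is nonzero. So no $\omega_{l,1}$ lies in $W$.

\emph{Step 2: reduction to a pair.} Assume $W\cap V\ne0$. Choose a prime $\ell\mid u$ and an isomorphism $\C\simeq\Qb_\ell$, and identify $H^1(C,\C)$ with \'etale cohomology. The group $\operatorname{Gal}(\Qb/E)$ preserves $W$ and acts on each $H_{l,1}$ by a character. By Weil \cite{We}, the geometric Frobenius at a prime not dividing $u$ acts by $-j(\chi^l,\chi)$, where $\chi$ is a character of order $u$ depending only on the prime. An equality $j(\chi^l,\chi)=j(\chi^m,\chi)$ for one such $\chi$ implies it for all of them, by conjugation.

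Now $W\cap V$ is the sum of its isotypic parts. By Proposition \ref{jacobi} and Step 1, $u$ is odd, and for some $l<l'$ the space $W$ meets $H_{l,1}\oplus H_{l',1}$ in a line different from the two axes. In particular $u\ge5$. Since $A$ and the two forms are defined over $\Q$, there is $\rho\in\Q$ with
\begin{equation}\label{rel1}
(\tau^*+\rho)\,\omega_{l,1}=\rho\,\omega_{l,1}-\omega_{l',1}\in W.
\end{equation}
The operator $\tau^*+\rho$ and the space $W$ are also rational for the structure $H^1(C,\Q)$. Applying an automorphism of $\C$ that extends $\sigma_2$, we find $(\tau^*+\rho)H_{2l,2}\subset W$. As $2l+2<u$, formula \eqref{tau} gives
\begin{equation}\label{rel2}
\rho\,\omega_{2l,2}+\omega_{u-2l-2,2}\in W.
\end{equation}

\emph{Step 3: the signs in \eqref{rel1} and \eqref{rel2} are incompatible.} By Zsigmondy's theorem \cite{Zs}, for every $n\notin\{1,2,6\}$ there is a prime modulo which $|\beta|$ has order $n$. Take $n=u$ if $\beta>0$, and $n=2u$ if $\beta<0$. We obtain a prime $p\equiv1\pmod{2u}$ with $D:=1-\beta^u\in p\Z_p$.

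The number $\xi=\beta(1-D)^{-1/u}$ is a $u$th root of unity in $\Z_p$. The disc $X=\xi(1-Y^u)^{1/u}$, $|Y^u|_p\le|D|_p$, contains $P$ and the cusp $c=(\xi,0)$. By Lemma \ref{disc},
$$\int_c^P\omega_{r,s}=-\xi^r\,Y(P)^s\sum_{k=0}^\infty\binom{r/u-1}{k}\frac{(-D)^k}{uk+s}.$$
For $s\in\{1,2\}$ and $k\ge1$ we have $uk+s<p^k$, so the sum is congruent to $1/s$ modulo $p$. Applying \eqref{vanish} to \eqref{rel1} and \eqref{rel2}, we obtain
$$\rho\equiv\xi^{l'-l}\quad\text{and}\quad\rho\equiv-\xi^{u-4l-2}\pmod p.$$
Raising to the odd power $u$ gives $1\equiv-1\pmod p$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Given a relation, apply Proposition \ref{subvar} with $\beta=1/\alpha$. It gives $\lambda=0$ and $\omega\in W(A)\cap V$. By Proposition \ref{key}, $\omega=0$, so all the $\lambda_l$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
The number $\theta=F_0(\alpha^{-u})$ is algebraic. By Theorem \ref{main} (and trivially if $u=2$), it suffices to show that $\theta\notin\Q$. We have $(\alpha/\theta)^u=\alpha^u-1$. For integral $\alpha$, a rational $\theta$ would give two nonzero $u$th powers of integers differing by $1$. For rational $\alpha$ and $u\ge3$, it would contradict Fermat's Last Theorem \cite{Wi}.
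\end{proof}

\section{Heights on quotients of the Fermat curve}
This section is needed only for Theorem \ref{alg} $(iii)$. We assume $u\ge16$, and all implied constants are absolute. We write $\hgt$ for the absolute logarithmic Weil height.

For an index $l$, let $C_l$ be the smooth projective curve $y^u=t^l(1-t)^{l'}$, with $\mu_u$ acting on $y$. It is the quotient of $C$ by the kernel of the character $\xi_1^l\xi_2$, through
$$t=-X^u/Y^u,\qquad y=\eta^lX^lY^{1-u}.$$
Let $z\in\Qb\setminus\{0,1\}$, and let $Q\in C_l$ lie above $t=z$. For $h\in U$ put
$$D_h=\sum_{\xi\in\mu_u}\xi^h[\xi Q],\qquad N_{l,h}(z)=\frac1u\,(D_h,D_h),$$
where $(\ ,\ )$ is the Hermitian extension of the N\'eron--Tate pairing. Note that $N_{l,-h}=N_{l,h}$.

Suppose that $P\in C$ maps to $Q$. In $J(\Qb)\otimes\C$, the component of $[P-O]$ for the character $\xi_1^{hl}\xi_2^h$ of $\Gamma$ is $u^{-2}$ times the pull-back of $D_{-h}$. Its squared norm is therefore $N_{l,h}(z)$ times a positive constant depending only on $u$.

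\subsection{Local decomposition}
Exactly one of $\pm h$ lies in $\Phi_l$. For $h\in\Phi_l$ put
$$(a,a',b)=\big(\langle hl/u\rangle,\langle hl'/u\rangle,\langle h/u\rangle\big),\qquad\text{so that }a+a'+b=1,$$
and attach the same triple to $-h$. Let $\nu_h$ be the probability measure on $\C$ with density proportional to $|t|^{2a-2}|1-t|^{2a'-2}$, and put
$$\Pi_h(z)=\int\log|z-t|\,d\nu_h(t),\qquad\kappa_h=\log u-\sum_{\xi\in\mu_u\setminus\{1\}}\xi^h\log|1-\xi|.$$

Let $K\supset E$ be a number field over which $Q$ is defined. For a place $v\mid p$ of $K$, normalize $|p|_v=1/p$ and put $n_v=[K_v:\Q_p]/[K:\Q]$. Let $r_v$ be the largest $r\le\min(|z|_v,|1-z|_v)$ such that $y$ is an analytic function of $t$ on the disc $|t-z|_v<r$. Such radii are familiar from the stable reduction of $C_l$ \cite{CM}. For $\sigma:K\to\C$, define $k(\sigma)\in U$ by $\sigma\zeta=\zeta^{k(\sigma)}$.

\begin{lemma}\label{formula}
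We have
$$N_{l,h}(z)=\sum_{v\nmid\infty}n_v\log\frac{|z(1-z)|_v}{r_v}+\frac1{[K:\Q]}\sum_{\sigma:K\to\C}\big(\Pi_{h/k(\sigma)}(\sigma z)-\kappa_{h/k(\sigma)}\big).$$
\end{lemma}
\begin{proof}
We use N\'eron's local symbols, extended to divisors with common support by means of the parameter $t-z$, as in \cite[\S5]{Gr}. At a place $v$, let $\mathcal G_v$ be the Green function of $D_h$. It is harmonic away from the points $\xi Q$, where it has the singularity $-\xi^h\log|t-z|_v$. At finite places, harmonicity is meant on the Berkovich curve \cite{Th}. We fix the additive constant by requiring $\mathcal G_v\circ\xi=\xi^h\mathcal G_v$, and put
$$R_v=\lim_{Q'\to Q}\big(\mathcal G_v(Q')+\log|t(Q')-z|_v\big).$$
Then $N_{l,h}(z)=-\sum_vn_vR_v$, where each complex embedding counts as a place of weight $1/[K:\Q]$. We compute $R_v$; the lemma then follows from the product formula for $z(1-z)$.

Let $v$ be finite. The covering $C_l\to\mathbb P^1$ splits into $u$ sheets over the disc $|t-z|_v<r_v$. It does not split over the boundary point of this disc. Indeed, it splits nowhere on the convex hull of $0,1,\infty$, since the slopes of $\log|t^l(1-t)^{l'}|_v$ there are not multiples of $u$. Away from this hull, splitting at the boundary point would imply splitting over a larger disc.

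Thus the points above the boundary point have a nontrivial stabilizer, over which the character $\xi^h$ sums to zero. It follows that $\mathcal G_v$ equals $\xi^h\log(r_v/|t-z|_v)$ on the sheet through $\xi Q$, and $0$ outside the sheets. Hence $R_v=\log r_v$.

Let $v$ be given by $\sigma$. The automorphism $\xi$ then multiplies $y$ by $\xi^{k(\sigma)}$, so after replacing $h$ by $h/k(\sigma)$ we may assume that $\sigma$ is the identity. Write $\mathcal G_v=\sum_\xi\xi^h\mathcal G(\xi Q,\cdot)$, where $\mathcal G$ is the Arakelov Green function with singularity $-\log|\cdot|$ on the diagonal. Normalize $dd^c\log|t|=\delta_0$. By \cite{Ar}, away from the diagonal,
$$dd^c\mathcal G=p_1^*\mu_{\rm Ar}+p_2^*\mu_{\rm Ar}-\frac i2\sum_\omega\big(p_1^*\omega\wedge p_2^*\overline\omega+p_2^*\omega\wedge p_1^*\overline\omega\big),$$
where $\omega$ runs over an orthonormal basis of holomorphic eigenforms. Pull this back by $Q\mapsto(\xi Q,Q)$, using the regularization for $\xi=1$, multiply by $\xi^h$, and sum. The terms in $\mu_{\rm Ar}$ cancel. Only the eigenform of character $\xi^{\pm h}$ survives, and it is a multiple of $t^{a-1}(1-t)^{a'-1}dt$. So, as a function of $z\in\C\setminus\{0,1\}$, $R_v$ satisfies $dd^cR_v=-\nu_h$.

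Near a ramification point, choose a local parameter $w$ such that $t$, $1-t$ or $1/t$ is a power of $w$. Let $S$ be the stabilizer of the point. Then
$$R_v=\log|dt/dw|-\sum_{\xi\in S\setminus\{1\}}\xi^h\log|w(Q)-w(\xi Q)|+O(1).$$
This gives $R_v=\log|z(1-z)|+O(1)$ near $0$ and $1$. At $\infty$ we have $S=\mu_u$, and the error tends to $0$ because $\sum_\xi\xi^h=0$. There we get $R_v=\log|z|+\kappa_h+o(1)$. Since $\Pi_h(z)=\log|z|+o(1)$ at $\infty$, Liouville's theorem yields
$$R_v=\log|z(1-z)|-\Pi_h(z)+\kappa_h.\qedhere$$
\end{proof}

\subsection{Estimates}
Put
$$\Sigma_h=\frac1a+\frac1{a'}+\frac1b,\qquad m_h=1-\max(a,a',b),\qquad T(z)=1+\big|\log|z|\big|+\log^+\frac1{|1-z|}.$$

\begin{lemma}\label{pot}
For $z\in\C\setminus\{0,1\}$,
$$-\frac1{2m_h}-O\big(\sqrt{\Sigma_h\,T(z)}\big)\le\Pi_h(z)-\kappa_h-\log^+|z|\le O(1).$$
\end{lemma}
\begin{proof}
Integrate separately near $0$, $1$ and $\infty$. The integral of $|t|^{2a-2}|1-t|^{2a'-2}$ over $\C$ is $\pi\Sigma_h+O(1)$, and it is $\gg1$. With the additional factor $\log^+|t|$, the integral is $\pi/(2b^2)+O(1)$. Hence
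$$\Pi^0:=\int\log^+|t|\,d\nu_h=\frac1{2b^2\Sigma_h}+O(1).$$
By Gauss's formula for the digamma function $\psi$,
\begin{equation}\label{kappa}
\kappa_h=\psi(1)-\frac{\psi(b)+\psi(1-b)}2=\frac1{2b(1-b)}+O(1).
\end{equation}
With $e=aa'+ab+a'b$, we have
$$\frac1{2b(1-b)}-\frac1{2b^2\Sigma_h}=\frac1{2e}+\frac{aa'}{2(1-b)e}.$$
The last term is at most $\min(\frac1{2(1-b)},\frac1{8b})\le1$. Also $e\ge m_h(1-m_h)$ and $m_h\le2/3$. Therefore
$$-O(1)\le\kappa_h-\Pi^0\le\frac1{2m_h}+O(1).$$

Let $d\le1$ be the chordal distance. Then $\Pi_h(z)-\Pi^0-\log^+|z|=-I+O(1)$, where $I=-\int\log d(z,t)\,d\nu_h\ge0$. Let $c\in\{0,1,\infty\}$ be nearest to $z$, and put $\epsilon=d(z,c)$. On the ball $d(z,t)<\epsilon/2$, the spherical density of $\nu_h$ is $O(\epsilon^{-2})$. So replacing $d(z,t)$ by $\max(\epsilon,d(z,t))$ changes $I$ by $O(1)$. This maximum is at least $\frac12\max(\epsilon,d(c,t))$, and $-\int\log d(c,t)\,d\nu_h\ll\Sigma_h$. Hence $I\ll\min(T(z),\Sigma_h)\le\sqrt{\Sigma_hT(z)}$.
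\end{proof}

\begin{lemma}\label{mean}
Let $l\ne l'$. The mean of $1/(2m_h)$ over $h\in U$ is at most $c_l\log u+O(\log\log u)$, where $c_l=1/2$ if $l\in\{1,u-2\}$ and $c_l=1/3$ otherwise.
\end{lemma}
\begin{proof}
Evaluating Ramanujan sums, we find that the mean of $\kappa_h$ is $\log u+\sum_{p\mid u}\frac{\log p}{p-1}$. With \eqref{kappa}, this gives
\begin{equation}\label{harm}
\frac1{\varphi(u)}\sum_{0<k<u,\ \gcd(k,u)=1}\frac uk=\log u+O(\log\log u).
\end{equation}
Consider the plane lattice
$$L=\{(r,r',s)\in\Z^3:\ r+r'+s=0,\ r\equiv ls\ (\mathrm{mod}\ u)\},$$
of covolume $\asymp u$, with the sup norm. For $h\in\Phi_l$, subtract $1$ from a largest entry of $(a,a',b)$ and multiply by $u$. This gives $w_h\in L$ of norm $um_h$, with last coordinate congruent to $h$. Put $w_{-h}=-w_h$. The $w_h$ are distinct, and we must bound the mean of $u/(2|w_h|)$.

Let $w$ be a shortest nonzero vector of $L$, of norm $M$. The points of $L\setminus\Z w$ lie on lines parallel to $w$ with spacing $\asymp u/M$, so $O(R^2/u)$ of them have norm at most $R$. By dyadic summation over $R\le u$, they contribute $O(u/\varphi(u))=O(\log\log u)$.

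If $w_h=kw$, then $k$ and the last coordinate of $w$ are prime to $u$. By \eqref{harm}, such vectors contribute at most $(\log u)/M+O(\log\log u)$. If there are any, no coordinate of $w$ is zero, so $M\ge2$. Moreover $M=2$ only if $w$ is a permutation of $\pm(1,1,-2)$, which means $l=1$, $l'=1$ or $l=l'$.
\end{proof}

\begin{proposition}\label{heights}
Fix $\delta>0$, and let $u$ be large in terms of $\delta$. Let $l\ne l'$ and $z\in\Qb\setminus\{0,1\}$, and put $\mathcal L=\hgt(z)+\log u$.

$(i)$ We have $N_{l,h}(z)\le3\mathcal L$ for all $h\in U$.

$(ii)$ Assume $(l,z)\ne(1,-1),(u-2,2)$. If $\mathcal H\subset U$ has at least $\delta\varphi(u)$ elements, then the mean of $N_{l,h}(z)$ over $h\in\mathcal H$ is at least $\mathcal L/11$.
\end{proposition}
\begin{proof}
For finite $v$ put $\Lambda_v=|z(1-z)|_v/r_v$. The binomial series shows that $r_v\ge|u|_v^2\min(|z|_v,|1-z|_v)$. Hence
\begin{equation}\label{L1}
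\max(1,|z|_v)\le\Lambda_v\le|u|_v^{-2}\max(1,|z|_v).
\end{equation}
With Lemmas \ref{formula} and \ref{pot}, this gives $N_{l,h}(z)\le\hgt(z)+2\log u+O(1)$, and $(i)$ follows.

Let $n\equiv l\pmod u$ be an integer. Multiplying $y$ by powers of $t$ and $1-t$, we get an analytic unit $\tilde y$ on $|t-z|_v<r_v$ with $\tilde y^u=t^n(1-t)^{-n-1}$. By Cauchy's inequality, on this disc,
$$\left|\frac{t+n}{ut(1-t)}\right|_v=\left|\frac{\tilde y'}{\tilde y}\right|_v\le\frac1{r_v}.$$
Therefore $\max(|z+n|_v,r_v)\le|u|_v\Lambda_v$, that is,
\begin{equation}\label{L2}
\Lambda_v\ge|z(1-z)/u|_v^{1/2}\qquad\text{and}\qquad\Lambda_v\ge|(z+n)/u|_v.
\end{equation}
Put
$$B=\sum_{v\nmid\infty}n_v\log\Lambda_v+\frac1{[K:\Q]}\sum_\sigma\log^+|\sigma z|.$$
By \eqref{L1}, $B\ge\hgt(z)$. By the first bound in \eqref{L2} and the product formula, $B\ge\frac12\log(u/2)$. If $l=1$ or $u-2$, take $n=1$ or $-2$, respectively. Then $z+n\ne0$, and the second bound gives $B\ge\log(u/3)$. In all cases,
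\begin{equation}\label{B}
B-c_l\log u\ge\max\Big(\hgt(z)-\frac12\log u,\ \frac16\log u\Big)-O(1)\ge\frac{\mathcal L}{10}-O(1).
\end{equation}

Now insert the lower bound of Lemma \ref{pot} into Lemma \ref{formula}. For fixed $h$, the element $h/k(\sigma)$ takes every value in $U$ equally often. So by Lemma \ref{mean}, the terms $1/(2m_{h/k(\sigma)})$ cost at most $c_l\log u+O(\log\log u)$.

For $k\not\equiv0\pmod u$, the mean of $\|hk/u\|^{-1/2}$ over $U$ is $O(u/\varphi(u))$. Hence, for each $\sigma$, the mean of $\Sigma_{h/k(\sigma)}^{1/2}$ over $\mathcal H$ is $O(\delta^{-1}\log\log u)$. The mean of $T(\sigma z)^{1/2}$ over $\sigma$ is $O(\sqrt{1+\hgt(z)})=O(\mathcal L/\sqrt{\log u})$, by concavity. With \eqref{B}, the mean in $(ii)$ is at least
$$\Big(\frac1{10}-O\Big(\frac{\log\log u}{\delta\sqrt{\log u}}\Big)\Big)\mathcal L.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{alg}}
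Throughout this section $\beta=1/\alpha$ and $P=P_\beta$.

\begin{proof}[Proof of Theorem $\ref{alg}$ $(i)$]
Here $E$ is imaginary quadratic. For $l=1,2$, the rational Hodge structure underlying $H_{l,1}\oplus H_{-l,-1}$ belongs to an elliptic curve with complex multiplication by $E$, and any two such curves are isogenous. So there are an elliptic curve $\mathcal A$ with endomorphism ring $\Z[\zeta]$, an invariant form $\omega_0$, and morphisms $\phi_l:C\to\mathcal A$, all defined over $\Qb$, such that
$$\phi_l(O)=0,\qquad\phi_l^*\omega_0=\gamma_l\,\omega_{l,1},\qquad\gamma_l\in\Qb^\times.$$
By \eqref{euler} and Lemma \ref{nonzero}, the function
$$f(\beta)=\frac{\int_O^P\phi_2^*\omega_0}{\int_O^P\phi_1^*\omega_0}=\frac{\gamma_2\,\beta F_2(\beta^u)}{2\gamma_1F_1(\beta^u)}$$
is holomorphic and nonconstant on the unit disc. As $E$ is dense in $\C$, the set $f^{-1}(E)$ is dense in the disc.

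Suppose $f(\beta)=\theta/n$ with $\theta\in\Z[\zeta]$ and $n\ge1$. Then the nonconstant morphism $n\phi_2-\theta\phi_1$ vanishes at $P$, so $\beta$ is algebraic. If $\beta\ne0$, the quotient $F_2(\beta^u)/F_1(\beta^u)$ is algebraic too, and $1/\beta\in\mathcal E_u$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{alg}$ $(ii)$]
For $u=3$, Proposition \ref{subvar} and Lemma \ref{nonzero} show that $\mathcal E_3$ is empty. Otherwise $\varphi(u)\ge4$. Let $\alpha\in\mathcal E_u$, and take $A$ from Proposition \ref{subvar}. The space $W(A)$ meets $V$ nontrivially. Being rational, it meets $\varphi(u)$ distinct eigenspaces of $G$ nontrivially. Hence $[P-O]$ lies in an algebraic subgroup of codimension at least $\varphi(u)/2\ge2$.

By \cite[Theorem 1.1]{HP}, a curve in an abelian variety, both defined over $\Qb$, has only finitely many points in the union of all subgroups of codimension at least $2$, unless it lies in a proper algebraic subgroup. Since $C$ generates $J$, the assertion follows.
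\end{proof}

For $(iii)$ we need one more lemma.

\begin{lemma}\label{density}
There is an absolute constant $\delta>0$ with the following property. If $u$ is large and $l\ne l'$, then for $k=l$ or for $k=l'$ we have $\|hk/u\|<\frac1{20}\|h/u\|$ for at least $\delta\varphi(u)$ elements $h\in U$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of pairs $(u,l)$ with $u\to\infty$ along which both proportions tend to $0$. Consider the uniform probability measures on the points $(t,t')=(hl/u,hl'/u)$ of $(\R/\Z)^2$, for $h\in U$. The Fourier coefficient at $(n,n')$ is $\mu(q)/\varphi(q)$, where $\mu$ is the M\"obius function and $q$ is the order of $nl+n'l'$ in $\Z/u\Z$. Passing to a subsequence, we may assume that for each $(n,n')$ this order is eventually constant or tends to infinity.

The pairs of the first kind form a saturated subgroup of $\Z^2$ that does not contain $(1,1)$. If it is zero, the measures converge to Haar measure. If it is generated by $(n,n')$, with eventual order $q$, they converge to the uniform measure on the union of the circles $nt+n't'=c/q$ with $\gcd(c,q)=1$.

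In either case the support of the limit contains a nonzero point with $t=0$ or $t'=0$. Indeed, this can fail only if $q=1$ and $|n|,|n'|\le1$, which would give $l\equiv0$, $l'\equiv0$ or $l=l'$. So one of the open sets
$$\{\|t\|<\tfrac1{20}\|t+t'\|\},\qquad\{\|t'\|<\tfrac1{20}\|t+t'\|\}$$
has positive limit measure. As $t+t'=-h/u$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{alg}$ $(iii)$]
Let $u$ be large, and consider a relation. Take $A$ and $\omega$ from Proposition \ref{subvar}, and put $W=W(A)$. By Lemma \ref{special}, it suffices to prove that $\lambda_l=0$ whenever $l$ is not special. Suppose that this fails for some $l$.

The space $W$ is stable under the projector onto $H^{1,0}$ and under its conjugates by automorphisms of $\C$. For each $h\in U$, one of these conjugates acts on $H_{m,1}$ as $1$ if $h\in\Phi_m$ and as $0$ otherwise. Hence $W\cap V$ splits according to CM types, and $W$ meets $H_{l,1}+H_{l',1}$ nontrivially. By Lemma \ref{nonzero} and the last assertion of Proposition \ref{subvar}, $W$ contains neither of these two lines. In particular $l\ne l'$. Exchanging $l$ and $l'$ if necessary, we may assume that Lemma \ref{density} holds with $k=l$. Let $\mathcal H\subset U$ be the corresponding set.

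There is a unique $\rho\in\C^\times$ with $(\tau^*-\rho)H_{l,1}\subset W$. By uniqueness it is fixed by $\operatorname{Aut}(\C/E)$, so $\rho\in E$. Conjugating, we get
\begin{equation}\label{conj}
(\tau^*-\sigma_h\rho)H_{hl,h}\subset W\qquad(h\in U).
\end{equation}
We estimate $|\sigma_h\rho|$ in two ways, first by integrals and then by heights.

Let $h\in\mathcal H$. Replacing $h$ by $-h$ does not change $|\sigma_h\rho|$, so assume $h\in\Phi_l$. The triple $(a,a',b)$ has $a\le1/2$, since otherwise $\|a\|=a'+b>\|b\|$. Thus $b\ge20a$ and $a'\ge\|a+b\|\ge19a$. By \eqref{conj}, \eqref{tau} and Proposition \ref{subvar},
$$|\sigma_h\rho|\,\Big|\int_O^P\omega_{ua,ub}\Big|=\Big|\int_O^P\omega_{ua',ub}\Big|.$$
By \eqref{series}, $u\beta^{-ua}\int_O^P\omega_{ua,ub}$ is a power series in $\beta^u$ with positive coefficients. Its constant term is $1/a$, and its coefficients sum to $\Gamma(a)\Gamma(b)/\Gamma(a+b)\le1/a+1/b$. The same holds with $a'$ in place of $a$. Since $|\beta|<1$ and $a'>a$,
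\begin{equation}\label{small}
|\sigma_h\rho|\le\frac{1/a'+1/b}{1/a-1/b}<\frac16\qquad(h\in\mathcal H).
\end{equation}

Next, choose $\varepsilon_1,\varepsilon_\rho\in\Q[\Gamma]$ taking the values $1$ and $\sigma_h\rho$ at the characters $\xi_1^{hl}\xi_2^h$, $h\in U$, and the value $0$ at all other characters. By \eqref{conj}, the element $\phi=\varepsilon_1\tau-\varepsilon_\rho$ of $\operatorname{End}(J)\otimes\Q$ satisfies $\phi^*H^1(J,\C)\subset W$. So $\phi$ vanishes on $A$, and $\phi[P-O]=0$ in $J(\Qb)\otimes\C$. The automorphism $\tau$ preserves the N\'eron--Tate pairing and exchanges the characters $\xi_1^{hl}\xi_2^h$ and $\xi_1^{hl'}\xi_2^h$. Taking components, we obtain
\begin{equation}\label{ratio}
N_{l',h}(z)=|\sigma_h\rho|^2N_{l,h}(z)\qquad(h\in U),\qquad\text{where }z=\frac{\beta^u}{\beta^u-1}.
\end{equation}

We have $z\ne2$ because $|\beta|<1$. Suppose that $(l',z)=(1,-1)$. The curve $C_1$ is birational to $y^u=t/(1-t)^2$, so it is hyperelliptic, with involution $t\mapsto1/t$. The points above $t=-1$ are Weierstrass points, whose differences are torsion. Thus $N_{1,h}(-1)=0$ for all $h$. By \eqref{ratio}, also $N_{u-2,h}(-1)=0$ for all $h$, contrary to Proposition \ref{heights} $(ii)$.

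Hence Proposition \ref{heights} $(ii)$ applies to $(l',z)$, and the mean of $N_{l',h}(z)$ over $\mathcal H$ is at least $\mathcal L/11$. By \eqref{small}, \eqref{ratio} and Proposition \ref{heights} $(i)$, the same mean is at most $\mathcal L/12$. This contradiction proves Theorem \ref{alg}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ao} N.~Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}, Math. Ann. \textbf{266} (1983), 23--54.
\bibitem{Ar} S.~Ju.~Arakelov, \emph{Intersection theory of divisors on an arithmetic surface}, Math. USSR Izv. \textbf{8} (1974), 1167--1180.
\bibitem{Col} R.~Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. \textbf{121} (1985), 111--168.
\bibitem{CM} R.~Coleman and W.~McCallum, \emph{Stable reduction of Fermat curves and Jacobi sum Hecke characters}, J. reine angew. Math. \textbf{385} (1988), 41--101.
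\bibitem{DHK} S.~David, N.~Hirata-Kohno and M.~Kawashima, \emph{Generalized hypergeometric $G$-functions take linear independent values}, arXiv:2203.00207.
\bibitem{FP} C.~Fuchs and D.~H.~Pham, \emph{The $p$-adic analytic subgroup theorem revisited}, $p$-Adic Numbers Ultrametric Anal. Appl. \textbf{7} (2015), 143--156.
\bibitem{GR} B.~Gross, \emph{On the periods of abelian integrals and a formula of Chowla and Selberg}, with an appendix by D.~Rohrlich, Invent. Math. \textbf{45} (1978), 193--211.
\bibitem{Gr} B.~Gross, \emph{Local heights on curves}, in: Arithmetic Geometry, Springer, 1986, 327--339.
\bibitem{GS} D.~Gvirtz-Chen and A.~Skorobogatov, \emph{Surfaces defined by pairs of polynomials}.
\bibitem{HP} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 813--858.
\bibitem{HW} A.~Huber and G.~W\"ustholz, \emph{Transcendence and Linear Relations of $1$-Periods}, Cambridge Univ. Press, 2022.
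\bibitem{Ju} R.~Jumagulov, \emph{Galois-invariant N\'eron--Severi ranks of Fermat surfaces over number fields: a Galois module, closed forms, a threshold, and exact tables}, arXiv:2607.17387.
\bibitem{K1} M.~Kawashima, \emph{Rodrigues formula and linear independence for values of hypergeometric functions with parameters vary}, arXiv, May 2023.
\bibitem{K2} M.~Kawashima, \emph{Hermite's approach to Abelian integrals revisited}, arXiv:2511.07828.
\bibitem{KR} N.~Koblitz and D.~Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad. J. Math. \textbf{30} (1978), 1183--1205.
\bibitem{Mat} T.~Matev, \emph{The $p$-adic analytic subgroup theorem and applications}, arXiv:1010.3156.
\bibitem{MN} W.~Meyer and W.~Neutsch, \emph{Fermatquadrupel}, Math. Ann. \textbf{256} (1981), 51--62.
\bibitem{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.
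\bibitem{Sh} T.~Shioda, \emph{On the Picard number of a Fermat surface}, J. Fac. Sci. Univ. Tokyo \textbf{28} (1982), 725--734.
\bibitem{Te} T.~Terasoma, \emph{Period integral of open Fermat surfaces and special values of hypergeometric functions}, arXiv:1801.01251.
\bibitem{Th} A.~Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, thesis, Universit\'e de Rennes 1, 2005.
\bibitem{We} A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.
\bibitem{Wi} A.~Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. \textbf{141} (1995), 443--551.
\bibitem{WW} J.~Wolfart and G.~W\"ustholz, \emph{Der \"Uberlagerungsradius gewisser algebraischer Kurven und die Werte der Betafunktion an rationalen Stellen}, Math. Ann. \textbf{273} (1985), 1--15.
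\bibitem{Wu} G.~W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. \textbf{129} (1989), 501--517.
\bibitem{Zs} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.
\end{thebibliography}
\end{document}
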